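\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{shypothesis}[theorem]{Standing Hypothesis}
\newtheorem{strategy}[theorem]{The basic strategy}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ann}{\operatorname{Ann}}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}
\newcommand{\bK}{\mathbf K}
\newcommand{\bKH}{\mathbf{KH}}
\newcommand{\cE}{\mathcal E}
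\newcommand{\cP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\tG}{\tilde G}
\newcommand{\tR}{\tilde R}
\newcommand{\tI}{\tilde I}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}

\begin{document}

\title[Equivariant Algebraic K-Theory and adic completions]{Equivariant Algebraic K-Theory and adic completions: the Atiyah--Segal theorem without finiteness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The completion theorem of Atiyah and Segal, and Thomason's algebraic version of it, assume that the equivariant K-groups are finitely generated over the representation ring. In Algebraic K-theory this rarely holds. Following a suggestion of Thomason, recent work has therefore replaced the adic completion of the groups by a derived completion of the spectrum. {\it We prove that, with finite or rational coefficients, the theorem holds in its original form, for the ordinary adic completion and with no finite generation hypothesis.}

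For equivariant G-theory this is proved for every linear algebraic group acting on a separated algebraic space of finite type over any field. For equivariant Homotopy K-theory it is proved for all linear actions on quasi-projective schemes, provided the characteristic is zero or the group is linearly reductive. For split tori we also prove it for the K-theory of perfect complexes on singular schemes, in every characteristic. With integral coefficients the theorem is known to fail. We show that the adic and geometric topologies still agree, and that the failure comes from unbounded torsion at finitely many primes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let a linear algebraic group $G$ act on a scheme $X$, and let $I_G$ denote the augmentation ideal of the representation ring $R(G)$. The completion problem asks whether the $I_G$-adic completions of the equivariant K-groups of $X$ are the K-groups of the Borel construction, as they are in topology \cite{AS69}. The difficulty is that adic completion is not exact on modules which are not finitely generated. Thomason \cite{Th86} secured finite generation by taking finite coefficients, inverting the Bott element and restricting the base, for instance to a separably closed field. He suggested that a completion of spectra might remove these restrictions. Such derived completion theorems have since been obtained by Carlsson and Joshua \cite{CJ23} for G-theory and studied by Carlsson, Joshua and Pelaez \cite{CJP24} for Homotopy K-theory; see also \cite{TV20, KN25, EKS25}.

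These theorems leave the original question about the groups open, since the derived completion of a module can be very different from its adic completion. For example, $\mathbb F_\ell[t^{\pm1},(t-1)^{-1}]/\mathbb F_\ell[t^{\pm1}]$ has $(t-1)$-adic completion zero, while its derived completion is $\mathbb F_\ell[[t-1]]$ in degree one. The {\it main goal} of this paper is to show that nothing of this kind happens for equivariant K-groups with finite or rational coefficients. However large they are, they satisfy an Artin--Rees theorem, and the completion theorem holds in its classical form.

\begin{shypothesis}\label{hyp}
\begin{enumerate}[\rm(i)]
\item The base is an arbitrary field $k$, and $G$ is a linear algebraic group over $k$, not necessarily connected. We fix a closed imbedding of $G$ in $\tG=\GL_r$.
\item The symbol $\bE$ stands for one of the following two theories.
\begin{enumerate}[\rm(a)]
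\item $\bE=\bG$ is the K-theory of equivariant coherent sheaves. Here $X$ is any separated algebraic space of finite type over $k$ with a $G$-action.
\item $\bE=\bKH$ is equivariant Homotopy K-theory, as defined by Hoyois \cite{Ho20}. Here $X$ is any $G$-quasi-projective scheme, and either $k$ has characteristic zero or $G$ is linearly reductive.
\end{enumerate}
\item For a spectrum $\Lambda$ we put $\bE_n(X,G;\Lambda)=\pi_n(\bE(X,G)\wedge\Lambda)$, and we omit $\Lambda$ when it is the sphere spectrum. We say $\Lambda$ is {\it rational} if $\pi_*\Lambda$ is a $\Q$-vector space. We say it has {\it finite exponent} if one nonzero integer annihilates $\pi_*(Y\wedge\Lambda)$ for all spectra $Y$.
\end{enumerate}
\end{shypothesis}

All mod-$N$ Moore spectra have finite exponent, whether or not $N$ is invertible in $k$. So do the Eilenberg--MacLane spectra $H\Z/\ell$ used in \cite{CJP24}, and the telescopes of Adams maps, which give Bott-inverted K-theory. Let $X_m=(X\times U_m)/G$ denote the finite approximations to the Borel construction, recalled in section~\ref{sec.borel}. We put
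\[\bE_n(X_G;\Lambda)=\pi_n\holim_m\,(\bE(X_m)\wedge\Lambda).\]

\begin{theorem}\label{main.1}
Assume Standing Hypothesis~\ref{hyp}, and let $\Lambda$ be rational or of finite exponent. Let $n$ be any integer.
\begin{enumerate}[\rm(i)]
\item Pull-back induces an isomorphism of pro-groups
\[\{\bE_n(X,G;\Lambda)/I_G^m\,\bE_n(X,G;\Lambda)\}_m\cong\{\bE_n(X_m;\Lambda)\}_m,\]
and hence isomorphisms
\[\bE_n(X,G;\Lambda)^{\wedge}_{I_G}\ \cong\ \bE_n(X_G;\Lambda)\ \cong\ \varprojlim_m\bE_n(X_m;\Lambda).\]
The left-hand side is the ordinary $I_G$-adic completion.
\item A class in $\bE_n(X,G;\Lambda)$ vanishes on $X_G$ if and only if it is annihilated by an element of $1+I_G$ (of $1+I_G\otimes\Q$ in the rational case).
\end{enumerate}
\end{theorem}

Krishna \cite{Kr18} showed that the integral analogue of (i) is false. For $\mathbb G_m$ acting on $\mathbb G_m/\mu_2$ over $\mathbb C$, the completion map has cokernel $\Z_2$ in positive even degrees. The next theorem shows that this example is typical.

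\begin{theorem}\label{main.2}
Assume Standing Hypothesis~\ref{hyp}. There is an integer $d\ge1$ such that the following hold for all $n$.
\begin{enumerate}[\rm(i)]
\item For every spectrum $\Lambda$, including the sphere spectrum, the kernels of the maps $\bE_n(X,G;\Lambda)\to\bE_n(X_m;\Lambda)$ define the $I_G$-adic topology.
\item There is an exact sequence
\[0\to\bE_n(X,G)^{\wedge}_{I_G}\to\varprojlim_m\bE_n(X_m)\to C_n\to0,\]
where $C_n$ is a torsion-free group and a module over $\prod_{\ell\mid d}\Z_\ell$.
\item If the $d$-power torsion subgroup of $\bE_{n-1}(X,G)$ has finite exponent, then the pro-isomorphism of Theorem~\ref{main.1}(i) holds integrally in degree $n$, and $C_n=0$.
\item Theorem~\ref{main.1}(i) holds with coefficients in $\Z[1/d]$.
\end{enumerate}
\end{theorem}

The problem that motivates \cite{CJP24} concerns the non-connective K-theory $\bK$ of equivariant perfect complexes on singular schemes. This theory is not homotopy invariant, so in place of the schemes $X_m$ we use the bar construction, as Thomason did.

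\begin{theorem}\label{main.3}
Let $T$ be a split torus over any field and let $X$ be any $T$-quasi-projective scheme. Let $\Lambda$ be $H\Q$ or the mod-$N$ Moore spectrum, for any $N\ge1$. Then, for all $n$,
\[\bK_n(X,T;\Lambda)^{\wedge}_{I_T}\ \cong\ \pi_n\holim_{[j]\in\Delta}\big(\bK(T^j\times X)\wedge\Lambda\big).\]
\end{theorem}

These results compare with earlier work as follows.
\begin{enumerate}[\rm(i)]
\item Apart from Thomason's theorem, the classical form was known for Grothendieck groups \cite{EG00, Kr18}, for connected split reductive groups acting on {\it smooth projective} schemes \cite{Kr18}, and for {\it smooth filtrable} schemes \cite{TV20}; see also \cite[Theorem 1.7]{CJ23}. Theorem~\ref{main.1} needs neither smoothness nor projectivity, and the Bott element is not inverted.
\item Edidin and Graham compared the adic and geometric topologies on Grothendieck groups and left the case of higher K-groups open: see \cite[Remark 2.2]{EG00} and the introduction of \cite{EG08}. Theorem~\ref{main.2}(i) provides such a comparison.
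\item Derived completion theorems were proved for G-theory in \cite{CJ23, KN25}. For $\bKH$ they were proved in \cite{KN25} for toric varieties, and in characteristic zero for actions with nice stabilizers. For $\bK$ they were proved in \cite{EKS25} in characteristic zero, again with nice stabilizers. Our proofs do not use these theorems.
\item The main theorem of \cite{CJP24} is stated for all groups, with $\bKH$ defined by algebraic simplices. It rests on homotopy invariance for certain affine bundles, \cite[Lemma 2.8]{CJP24}, of which no complete proof is known according to \cite[Remark 1.8]{KN25}. This is why we use the definition of Hoyois. It has this invariance, and it agrees with the other definition for split tori and for finite groups of order invertible in $k$.
\end{enumerate}
We make no claim about $\bKH$ for groups that are not linearly reductive in positive characteristic. Theorem~\ref{main.3} is proved only for split tori.

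\begin{strategy}
As in \cite{AS69, Th86, CJ23}, we reduce to a split torus $T$. The new step is to study the K-groups of $X$ together with those of the fixed loci of {\it all} subtori. The concentration theorem of Segal and Thomason \cite{Th92} relates these groups. We prove a uniform version, in which the kernels and cokernels are annihilated by a {\it single} product of Euler classes. Families of modules with this property form an abelian category. A Noetherian induction in that category reduces questions about completion to modules over the rings $\Z[\zeta]$, with $\zeta$ a root of unity. These rings have dimension one, so only the first derived functor of completion can survive, and it vanishes with finite or rational coefficients.

For G-theory the induction produces short exact sequences like those of Duflot \cite{Du83}, Vezzosi and Vistoli \cite{VV03}, and Allday, Franz and Puppe \cite{AFP14}. For $\bKH$ and $\bK$ the sequences do not break up in this way, and the abelian category is needed. It is modelled on the category which Greenlees \cite{Gr08} introduced for rational torus-equivariant spectra. The main difference is our uniform bound on the denominators.
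\end{strategy}

\subsection{Basic conventions and terminology}
We let $T=\mathbb G_m^r$ denote the diagonal torus of $\tG$. Its character group $\Gamma$ is written multiplicatively and has basis $t_1,\dots,t_r$. We put
\[R=R(T)=\Z[\Gamma],\qquad \tR=R(\tG),\qquad \tI=I_{\tG},\qquad x_i=1-t_i^{-1},\qquad J_m=(x_1^m,\dots,x_r^m).\]
The ring $R$ is free over $\tR$, with basis the monomials $t_1^{a_1}\cdots t_r^{a_r}$, $0\le a_i\le r-i$. Since $(t_i-1)^r\in\tI R$, the ideals $J_m$, $I_T^m$ and $\tI^mR$ define the same topology on $R$.

The letter $L$, with or without decorations, denotes a saturated subgroup of $\Gamma$, that is, one with $\Gamma/L$ torsion-free. We put $R_L=\Z[L]$, and let $T_L$ denote the quotient of $T$ with character group $L$. The kernel of $T\to T_L$ is a subtorus $Q_L$.

Towers of modules are viewed in the abelian category of pro-modules. A tower $\{P_m\}$ is zero there, or {\it pro-zero}, if for each $m$ some map $P_{m'}\to P_m$ vanishes. Isomorphic pro-modules have the same $\varprojlim$ and $\varprojlim^1$. We call $\{P_m\}$ {\it $d$-bounded} if for each $m$ some map $P_{m'}\to P_m$ is annihilated by a power of $d$. This property is invariant under pro-isomorphism and passes to subobjects, quotients and extensions.

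\subsection{Outline of the paper}
Sections~\ref{sec.basic} and~\ref{sec.borel} collect what we need about equivariant K-theory and the Borel construction. Section~\ref{sec.alg} is purely algebraic and contains the Artin--Rees theorem. Section~\ref{sec.red} deduces Theorems~\ref{main.1} and~\ref{main.2} from the case of a split torus, which is treated in section~\ref{sec.torus}. Section~\ref{sec.K} proves Theorem~\ref{main.3}.

\section{Equivariant G-theory and Homotopy K-theory: basic properties}\label{sec.basic}

The following properties are due to Thomason for G-theory: see \cite{Th87}, and \cite[section 1]{Th86} for algebraic spaces. For $\bKH$ they are contained in \cite[Theorem 1.3]{Ho20}. That theorem applies to stacks $[Y/H]$ with $H$ linearly reductive and $Y$ an $H$-quasi-projective scheme. In characteristic zero, $[X/G]=[(\tG\times^GX)/\tG]$ is always of this form.

\begin{enumerate}[\rm(P1)]
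\item The spectrum $\bE(X,G)$ depends only on $[X/G]$, and is a module over the K-theory of this stack. The spectrum $\bE(X\times W,G)$ is contravariant in the smooth $G$-quasi-projective scheme $W$. (For G-theory, note that maps of smooth schemes have finite Tor-dimension.)
\item Pull-back along a torsor under an equivariant vector bundle is a weak-equivalence.
\item The Mayer--Vietoris property holds for stable open covers.
\item If $V$ is a representation, multiplication by its Koszul complex identifies $\bE(X,G)$ with the homotopy fiber of $\bE(X\times V,G)\to\bE(X\times(V-0),G)$.
\item G-theory is unchanged by nilpotent thickenings and has localization sequences for stable closed subspaces. The theory $\bKH$ satisfies cdh descent and agrees with K-theory on regular stacks. For split tori it is the realization of $\bK(X\times\Delta^\bullet,T)$.
\end{enumerate}
The weak-equivalences and fiber sequences here are preserved by smashing with $\Lambda$.

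\begin{lemma}\label{trivial}
If $T$ acts on $Z$ through $T_L$, the natural map $R\otimes_{R_L}\bE_*(Z,T_L;\Lambda)\to\bE_*(Z,T;\Lambda)$ is an isomorphism. The same holds for $\bK$, also when $Z$ is a quasi-compact derived scheme.
\end{lemma}
\begin{proof}
Decompose by the weights of $Q_L$. This writes the category of $T$-equivariant coherent sheaves, or of perfect complexes, as a direct sum indexed by $\Gamma/L$. Twisting by a representative character identifies each summand with the $T_L$-equivariant category. Now use that K-theory commutes with direct sums. For $\bKH$, apply this to $Z\times\Delta^\bullet$.
\end{proof}

Put $X'=\tG\times^GX$. This is a separated algebraic space of finite type, and it is $\tG$-quasi-projective if $X$ is $G$-quasi-projective. For G-theory, the next lemma is due to Merkurjev \cite[Proposition 31]{Me05}.

\begin{lemma}\label{flag}
For every smooth $\tG$-quasi-projective scheme $W$ there is an isomorphism, natural in $W$,
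\[R\otimes_{\tR}\bE_*(X\times W,G;\Lambda)\ \cong\ \bE_*(X'\times W,T;\Lambda).\]
\end{lemma}
\begin{proof}
Put $Y=X'\times W$. Then $[(X\times W)/G]=[Y/\tG]$, and the map is induced by restriction from $\tG$ to $T$. Let $F$ be the flag variety of $\tG$. The map $\tG/T\to F$ is a composite of torsors under equivariant vector bundles, so $\bE(Y,T)\simeq\bE(Y\times F,\tG)$ by (P2). It remains to see that the line bundles on $F$ attached to the monomial basis of $R$ over $\tR$ define a weak-equivalence
\[\bE(Y,\tG)^{\oplus r!}\to\bE(Y\times F,\tG).\]
For G-theory this is Thomason's projective bundle theorem, applied repeatedly.

For $\bKH$, write $[Y/\tG]=[Y_0/H]$, where $H=\tG$ in characteristic zero and $H=G$ otherwise. By \cite[Theorem 1.7]{Ho20}, $\bKH$ is represented by an $H$-equivariant motivic ring spectrum $\KGL$ which is stable under quasi-projective base change. Let $p:F\to\Spec k$ be the projection. The line bundles give a map of $\KGL$-modules $\KGL^{\oplus r!}\to p_*p^*\KGL$. By Bott periodicity and \cite[Proposition 6.4]{Ho17}, such a map is a weak-equivalence if it is one on every smooth $H$-quasi-projective scheme. There $\bKH$ agrees with G-theory, so this holds. Now pull back to $Y_0$, using proper base change \cite[Theorem 6.18]{Ho17}.
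\end{proof}

\section{The Borel construction}\label{sec.borel}

We use the geometric classifying space of the ambient group, as in \cite{CJ23, CJP24}. Let $U_m$ be the scheme of $m$-tuples of $r\times r$ matrices of which at least one is invertible. The group $\tG$ acts freely on $U_m$ by left multiplication, and the maps $U_m\to U_{m+1}$ are given by $u\mapsto(u,0)$. We put $X_m=(X\times U_m)/G$, so that $\bE(X_m)=\bE(X\times U_m,G)$.

\begin{lemma}\label{nilp}
For each $m$, some power of $I_G$ annihilates $\bE_*(X_m;\Lambda)$.
\end{lemma}
\begin{proof}
The ring $R(G)$ acts through $K_0(U_m/G)$. The scheme $U_m/G$ is a smooth connected quasi-projective variety, so the classes of rank zero form a nilpotent ideal in its Grothendieck ring.
\end{proof}

For the torus there is a second model, $U'_m=(\A^m-0)^r$, where $T$ acts on the $i$-th factor through $t_i$. The maps $U'_m\to U'_{m+1}$ append a zero in each factor.

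\begin{lemma}\label{models}
Let $Y$ be a $T$-space as in Standing Hypothesis~\ref{hyp}(ii). The pro-modules $\{\bE_*(Y\times U_m,T;\Lambda)\}$ and $\{\bE_*(Y\times U'_m,T;\Lambda)\}$ are isomorphic, compatibly with the maps from $\bE_*(Y,T;\Lambda)$.
\end{lemma}
\begin{proof}
We use the familiar argument for Milnor's join. Any two equivariant maps $f,g:W\to U_m$ become equivariantly $\A^1$-homotopic in $U_{2m}$, through the linear homotopies
\[(f,0)\sim(f,g)\sim(0,g)\sim(g,g)\sim(g,0).\]
The same is true for $U'_m$. By (P2) it therefore suffices to find equivariant maps from each $U_m$ to some $U'_{m'}$, and conversely. Any such maps define mutually inverse morphisms of pro-modules.

Taking the $r$ rows of a tuple of matrices gives a map $U_m\to U'_{rm}$. In the other direction, send $(v_1,\dots,v_r)\in U'_m$ to the tuple of all matrices $\operatorname{diag}(v_{1,j_1},\dots,v_{r,j_r})$, where $1\le j_1,\dots,j_r\le m$. One of these is invertible, so we obtain a map $U'_m\to U_{m^r}$.
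\end{proof}

\section{Adic completions of toral modules}\label{sec.alg}

For $L'\subseteq L$, let $S(L',L)\subseteq R_L$ be the set of finite products of elements $1-\chi$ with $\chi\in L-L'$. A map of $R_L$-modules is an {\it $L'$-equivalence} if one element of $S(L',L)$ annihilates its entire kernel and cokernel. The modules annihilated by some element of $S(L',L)$ form a Serre subcategory. The $L'$-equivalences are the maps that become isomorphisms in the quotient category.

\begin{lemma}\label{nzd}
For every $R_L$-module $A$, the elements of $S(L,\Gamma)$ act injectively on $R\otimes_{R_L}A$.
\end{lemma}
\begin{proof}
This module is graded by the torsion-free group $\Gamma/L$. Suppose $(1-\chi)a=0$ with $\chi\notin L$. Then the finite set of degrees occurring in $a$ is stable under a nontrivial translation, so it is empty.
\end{proof}

\begin{definition}\label{toral}
A {\it contravariant system} consists of an $R_L$-module $M_L$ for each $L$, together with $L'$-equivalences
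\[\varphi_{L,L'}:M_L\to R_L\otimes_{R_{L'}}M_{L'}\qquad(L'\subseteq L)\]
which are transitive and satisfy $\varphi_{L,L}=\mathrm{id}$. A {\it covariant system} is defined in the same way with the arrows reversed. An $R$-module is {\it toral} if it is isomorphic to $M_\Gamma$ for a system of either kind.
\end{definition}

No finite generation is assumed. A morphism of systems is a family of maps commuting with the $\varphi_{L,L'}$. Its termwise kernel, image and cokernel are again systems, because both $R_L\otimes_{R_{L'}}-$ and passage to a Serre quotient are exact. In particular, if $M$ is toral and $N$ is an integer, then $NM$, $M/NM$ and the $N$-torsion $M[N]$ are toral.

Call a prime $\fp\subset R_L$ {\it cyclotomic} if it is the kernel of a homomorphism $R_L\to\mathbb C$ sending $L$ to roots of unity. Then $R_L/\fp\cong\Z[\zeta]$ is a Dedekind domain. A {\it basic} module is an $R$-module of the form $R\otimes_{R_L}A$, where $A$ is annihilated by a cyclotomic prime of $R_L$. We call a module {\it rational} if it is a $\Q$-vector space.

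\begin{proposition}\label{devissage}
Let $\cP$ be a class of $R$-modules which is closed under isomorphisms, extensions and kernels of surjections. If $\cP$ contains all basic modules, it contains all toral modules. The same holds if both the basic and the toral modules are required to have finite exponent, or if both are required to be rational.
\end{proposition}
\begin{proof}
Let $(M_L)$ be a system. In the rational case we first tensor it with $\Q$, so that all the modules below are rational. We prove that $M_\Gamma\in\cP$ by Noetherian induction on the ideal $\fa=\Ann_R(M_\Gamma)$. We may assume $M_\Gamma\ne0$. Choose $L$ of least rank with $M_L\neq0$, and put $A=M_L$. For $L'\subsetneq L$ we have $M_{L'}=0$, and therefore
\begin{equation}\label{killed}
A\text{ is annihilated by an element of }S(L',L),\text{ for each }L'\subsetneq L.
\end{equation}

{\it Step 1: $R\otimes_{R_L}A$ is a finite extension of basic modules.} Let $\mathfrak q$ be a prime of $R_L$ containing $\Ann(A)$, and consider the subgroup $H=\{\chi\in L\mid 1-\chi\in\mathfrak q\}$. Suppose its saturation $L'$ were a proper subgroup of $L$. Then by \eqref{killed} the prime $\mathfrak q$ would contain some $1-\chi$ with $\chi\notin L'$, which is absurd. So $L/H$ is finite. The minimal primes of $\Z[L/H]$ are the kernels of the complex characters of $L/H$, so $\mathfrak q$ contains a cyclotomic prime.

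Since $R_L$ is Noetherian, $\Ann(A)$ contains a finite product of such primes $\mathfrak q$. Hence it contains a product $\fp_1\cdots\fp_c$ of cyclotomic primes. Filter $A$ by the submodules $\fp_1\cdots\fp_iA$ and tensor with $R$.

{\it Step 2: comparison with an induced system.} Put $B_{L_1}=R_{L_1}\otimes_{R_L}A$ if $L\subseteq L_1$, and $B_{L_1}=0$ otherwise. As structure maps, in either direction, take the canonical isomorphisms or zero. We claim that this is a system. The only case to check is $L_2\subseteq L_1$ with $L\subseteq L_1$ and $L\not\subseteq L_2$. Then \eqref{killed} shows that $B_{L_1}$ is annihilated by an element of $S(L\cap L_2,L)\subseteq S(L_2,L_1)$, as required.

By transitivity, the structure maps between $M_{L_1}$ and $R_{L_1}\otimes_{R_L}M_L$ define a morphism of systems $f$. It goes from $M$ to $B$ in the contravariant case, and from $B$ to $M$ in the covariant case. Let $K$ and $C$ be its kernel and cokernel. Since $f_\Gamma$ is an $L$-equivalence, some $s\in S(L,\Gamma)$ annihilates $K_\Gamma$ and $C_\Gamma$.

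{\it Step 3: the induction.} We claim that $\fa B_\Gamma=0$. In the contravariant case $sB_\Gamma\subseteq f(M_\Gamma)$, so $s\fa B_\Gamma=0$, and Lemma~\ref{nzd} gives the claim. In the covariant case Lemma~\ref{nzd} gives $K_\Gamma=0$, so $B_\Gamma$ imbeds in $M_\Gamma$. In particular $B_\Gamma$ has finite exponent if $M_\Gamma$ does. Thus $B_\Gamma\in\cP$ in all cases, by Step 1.

Since $s$ acts injectively on $B_\Gamma\neq0$, we have $s\notin\fa$. Both $K_\Gamma$ and $C_\Gamma$ are annihilated by the strictly larger ideal $\fa+(s)$, so they lie in $\cP$ by induction. In the contravariant case, $f(M_\Gamma)$ is the kernel of the surjection $B_\Gamma\to C_\Gamma$, and $M_\Gamma$ is an extension of $f(M_\Gamma)$ by $K_\Gamma$. In the covariant case, $M_\Gamma$ is an extension of $C_\Gamma$ by $B_\Gamma$. Either way $M_\Gamma\in\cP$.
\end{proof}

For an ideal $J\subseteq R$, let $\tau_i(M)$ denote the pro-module $\{\Tor_i^R(R/J^m,M)\}_m$. It depends only on the $J$-adic topology. The following is our Artin--Rees theorem.

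\begin{theorem}\label{AR}
Let $M$ be a toral module and $J$ any ideal of $R$.
\begin{enumerate}[\rm(i)]
\item $\tau_i(M)$ is pro-zero for $i\ge2$.
\item If $M$ has finite exponent or is rational, then $\tau_1(M)$ is pro-zero. Moreover, each element of $\bigcap_mJ^mM$ is then annihilated by an element of $1+J$ (of $1+J\otimes\Q$ in the rational case).
\item If $J=I_T$, then $\tau_1(M)$ is $d$-bounded for some $d\ge1$.
\end{enumerate}
\end{theorem}
\begin{proof}
For a finitely generated module $P$, the tower $\tau_i(P)$ is pro-zero for all $i\ge1$. Indeed, write $P=F/Z$ with $F$ free of finite rank. Then $\tau_1(P)=\{(Z\cap J^mF)/J^mZ\}$ is pro-zero by the usual Artin--Rees lemma, and the higher cases follow by dimension shifting. The same vanishing then holds for $P\otimes_\Z V$, with $V$ any torsion-free abelian group, and for its direct summands.

Below, $R\otimes_{R_L}A$ denotes a basic module, with $A$ a module over $R_L/\fp=\Z[\zeta]$. We choose a resolution $0\to A_1\to A_0\to A\to0$ by projective $\Z[\zeta]$-modules.

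(i) The modules satisfying (i) are closed under extensions and kernels of surjections, by the long exact sequence for Tor. Each $R\otimes_{R_L}A_j$ is a summand of a direct sum of copies of $R/\fp R$. So its $\tau_i$ are pro-zero for $i\ge1$, and (i) holds for basic modules. Now apply Proposition~\ref{devissage}.

(ii) Let $\cP$ consist of the modules of finite exponent (respectively, the rational modules) that satisfy (i) and both conclusions of (ii). It is closed under kernels of surjections, since the second conclusion passes to submodules. For an extension $0\to M'\to M\to M''\to0$, only the second conclusion needs proof. If $a\in\bigcap J^mM$, then $ua\in M'$ for some $u$ of the required form. As $\tau_1(M'')$ is pro-zero, for each $m$ there is an $m'$ with $M'\cap J^{m'}M\subseteq J^mM'$. Hence $ua\in\bigcap J^mM'$, and we conclude by the property of $M'$.

If $A$ has finite exponent, it has a finite filtration whose quotients are vector spaces over residue fields of $\Z[\zeta]$. If $A$ is rational, it is a vector space over $\Q(\zeta)$. So $R\otimes_{R_L}A$ is a finite extension of modules, each a direct sum of copies of one cyclic module over $R$ or over $R\otimes\Q$. These lie in $\cP$ by the first paragraph and Krull's intersection theorem. Again Proposition~\ref{devissage} applies.

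(iii) The modules satisfying (i) and (iii) are closed under extensions and kernels of surjections, so it suffices to treat basic modules. Let $\chi\in L$ map to a generator $\zeta$ of the image of $L$. If $\zeta$ has order $d>1$, then $1+\chi+\dots+\chi^{d-1}\in\fp$. Hence $d\in J+\fp R$, and $d^m$ annihilates the $m$-th term of $\tau_1$. If $\zeta=1$, then $\tau_1$ is pro-isomorphic to the kernel of
\[A_1\otimes_\Z R/(\fp R+J^m)\to A_0\otimes_\Z R/(\fp R+J^m).\]
This kernel vanishes. Indeed $R/(\fp R+J^m)$ is the quotient of the Laurent polynomial ring $\Z[\Gamma/L]$ by a power of its augmentation ideal, and so is a free abelian group.
\end{proof}

\begin{corollary}\label{torsion}
Let $M$ be toral, let $J=I_T$, and suppose $\tau_1(M)$ is $d$-bounded. Every integer $N\neq0$ acts on $\tau_1(M)$ by a monomorphism. If the $d$-power torsion of $M$ has finite exponent, then $\tau_1(M)$ is pro-zero.
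\end{corollary}
\begin{proof}
The modules $M[N]$ and $M/NM$ are toral of finite exponent, so their $\tau_i$ vanish for $i\ge1$. Hence $\tau_1(M)\to\tau_1(NM)$ is a monomorphism and $\tau_1(NM)\to\tau_1(M)$ is an isomorphism. The composite is multiplication by $N$.

For the second statement, take $N$ to be a power of $d$ such that $NM$ has no $d$-torsion. The exact sequence $0\to NM\xrightarrow{d}NM\to NM/dNM\to0$ shows that $d$ acts by an epimorphism on $\tau_1(NM)\cong\tau_1(M)=\{P_m\}$. Given $m$, choose $m'$ and $e$ such that $d^e$ annihilates $P_{m'}\to P_m$. Then choose $m''$ such that $P_{m''}$ maps into $d^eP_{m'}$. The map $P_{m''}\to P_m$ is zero.
\end{proof}

\section{Reduction to a torus and proof of Theorems~\ref{main.1} and~\ref{main.2}}\label{sec.red}

We deduce both theorems from the following result, which is proved in the next section. Here $\bE_*$ denotes the direct sum of all the groups $\bE_n$.

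\begin{theorem}\label{torus}
Let $Y$ be a $T$-space as in Standing Hypothesis~\ref{hyp}(ii), let $\Lambda$ be any spectrum, and put $M=\bE_*(Y,T;\Lambda)$.
\begin{enumerate}[\rm(i)]
\item The module $M$ and each of its summands $\bE_n(Y,T;\Lambda)$ are toral.
\item There is an exact sequence of graded pro-modules
\[0\to\{M/J_mM\}\to\{\bE_*(Y\times U'_m,T;\Lambda)\}\to\{\Tor_1^R(R/J_m,M)\}\to0.\]
The first map is induced by pull-back, and the second has degree $-1$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{main.1} and~\ref{main.2}]
Put $D=\bE_*(X,G;\Lambda)$, and let $F^m$ and $C^m$ be the kernel and cokernel of $D\to\bE_*(X_m;\Lambda)$. By Lemma~\ref{flag}, applying the exact functor $R\otimes_{\tR}-$ to this map gives the pull-back
\[M=\bE_*(X',T;\Lambda)\to\bE_*(X'\times U_m,T;\Lambda).\]
Lemma~\ref{models} and Theorem~\ref{torus} now show two things.
\begin{enumerate}[\rm(a)]
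\item The submodules $R\otimes_{\tR}F^m$ and $J_mM$ define the same topology on $M$.
\item $\{R\otimes_{\tR}C^m\}\cong\tau_1(M)$, with a shift of degree, where $J=I_T$.
\end{enumerate}
As a tower of abelian groups, $\{R\otimes_{\tR}C^m\}$ is the direct sum of $r!$ copies of $\{C^m\}$.

By (a) and faithful flatness, the $F^m$ define the $\tI$-adic topology on $D$. So each $I_G^cD\supseteq\tI^cD$ contains some $F^m$. Conversely, each $F^m$ contains some $I_G^cD$, by Lemma~\ref{nilp}. This proves Theorem~\ref{main.2}(i). Consider the exact sequence of towers
\begin{equation}\label{towers}
0\to\{D/F^m\}\to\{\bE_*(X_m;\Lambda)\}\to\{C^m\}\to0.
\end{equation}
The first tower has surjective transition maps and is pro-isomorphic to $\{D/I_G^mD\}$.

Let $\Lambda$ be rational or of finite exponent. Then $\{C^m\}$ is pro-zero, by (b) and Theorem~\ref{AR}(ii). This gives the pro-isomorphism in Theorem~\ref{main.1}(i). It follows that $\varprojlim^1\bE_{n+1}(X_m;\Lambda)=0$, and the Milnor sequence gives the remaining isomorphisms.

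Next let $a\in D$ vanish on $X_G$, so that $a\in\bigcap\tI^mD$. We apply Theorem~\ref{AR}(ii) with $J=\tI R$, tensoring the rings with $\Q$ in the rational case. It shows that $R\otimes_{\tR}(\tR a/\tI a)=0$. Hence $a\in\tI a$. Conversely, a class annihilated by an element of $1+I_G$ lies in $\bigcap I_G^mD$, and so vanishes on $X_G$ by (i). This proves Theorem~\ref{main.1}(ii).

Finally let $\Lambda$ be the sphere spectrum. Let $d$ be given by Theorem~\ref{AR}(iii) for the whole module $M$, so that it does not depend on $n$. By (b) and Corollary~\ref{torsion}, the tower $\{C^m\}$ is $d$-bounded and nonzero integers act on it by monomorphisms. In each degree, its limit is therefore torsion-free and a module over $\varprojlim_e\Z/d^e=\prod_{\ell\mid d}\Z_\ell$. Taking limits in \eqref{towers} gives Theorem~\ref{main.2}(ii). Part (iii) follows from Corollary~\ref{torsion} applied to $\bE_{n-1}(X',T)\cong\bE_{n-1}(X,G)^{\oplus r!}$. Part (iv) holds because $\{C^m[1/d]\}$ is pro-zero.
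\end{proof}

\section{Proof in the case of a split torus}\label{sec.torus}

Actions of $T$ on $\Spec A$ correspond to $\Gamma$-gradings of $A$. For a localizing invariant $F$ we write $F^T(A)=F(\Perf([\Spec A/T]))$. This includes $\bKH(\Spec A,T)\wedge\Lambda$. The ring $R$ acts on $\pi_*F^T(A)$ through twisting by characters.

\begin{lemma}\label{koszul}
Let $f\in A$ be a homogeneous non-zero-divisor of weight $\chi$. Then $1-\chi$ annihilates the kernel and cokernel of $\pi_*F^T(A)\to\pi_*F^T(A/f)$. The same holds for any homogeneous $f$, if $A/f$ is replaced by the derived quotient.
\end{lemma}
\begin{proof}
Let $i$ be the inclusion of the zero locus. Then $i_*$ preserves perfect complexes, and there are cofiber sequences, functorial in $P$ and $P'$,
\[\chi\otimes P\xrightarrow{f}P\to i_*i^*P,\qquad \chi\otimes P'[1]\to i^*i_*P'\to P'.\]
For the derived quotient they are obtained by base change from the origin in $\A^1$. By additivity, both $i_*i^*$ and $i^*i_*$ act as $1-\chi$.
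\end{proof}

For a $T$-space $Y$, let $Y^L$ denote the closed subspace fixed by $Q_L$. The following is the uniform concentration theorem. For G-theory the argument is essentially that of Thomason \cite{Th92}.

\begin{proposition}\label{concentration}
The push-forward $\bG_*(Y^L,T;\Lambda)\to\bG_*(Y,T;\Lambda)$ and the restriction $\bKH_*(Y,T;\Lambda)\to\bKH_*(Y^L,T;\Lambda)$ are $L$-equivalences.
\end{proposition}
\begin{proof}
We begin with G-theory. By localization, it suffices to show that one element of $S(L,\Gamma)$ annihilates $\bG_*(Z,T;\Lambda)$ whenever $Z^L$ is empty. We use Noetherian induction on $Z$, which we may assume reduced and non-empty. By Thomason's generic slice theorem \cite[Proposition 4.10]{Th86}, $Z$ contains a non-empty $T$-stable affine open subscheme $\Spec A$. Since $Q_L$ acts non-trivially on it, there is a nonzero homogeneous $f\in A$ of some weight $\chi\notin L$. On the non-empty open set $\Spec A[1/f]$, twisting by $\chi$ is isomorphic to the identity functor. So $1-\chi$ annihilates the G-groups of this open set. The localization sequence and the inductive hypothesis for its complement finish this case.

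For $\bKH$ we must show that one element of $S(L,\Gamma)$ annihilates all the homotopy groups of the fiber of the restriction. The scheme $Y$ is separated and has a finite cover by $T$-stable affine open sets. By (P3) we may thus assume $Y=\Spec A$. The ideal of $Y^L$ is generated by finitely many homogeneous elements with weights outside $L$. Cutting by these one at a time, we reduce to the restriction from $A$ to $A/f$, with $f$ homogeneous of weight $\chi\notin L$.

Let $A'$ be the quotient of $A$ by its $f$-power torsion. The closed immersion $\Spec A'\to\Spec A$ is an isomorphism away from $f=0$. By cdh descent, the restrictions from $A$ to $A/f$ and from $A'$ to $A'/f$ have the same fiber. Now $f$ is a non-zero-divisor in $A'$. By Lemma~\ref{koszul}, $(1-\chi)^2$ annihilates the homotopy groups of this fiber.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torus}]
{\it Step 1.} Put $M_L=\bE_*(Y^L,T_L;\Lambda)$, so that $M_\Gamma=M$. For $L'\subseteq L$, the subspace $Y^{L'}\subseteq Y^L$ is the fixed locus of the kernel of $T_L\to T_{L'}$. Lemma~\ref{trivial}, for the torus $T_L$, gives natural isomorphisms
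\[\bE_*(Y^{L'},T_L;\Lambda)\cong R_L\otimes_{R_{L'}}M_{L'}.\]
Restriction (for $\bKH$) or push-forward (for $\bG$) therefore gives transitive structure maps. They are $L'$-equivalences, by Proposition~\ref{concentration} for $T_L$ acting on $Y^L$. So $(M_L)$ is a system, and so is its part in each degree. This proves (i).

{\it Step 2.} Write $\cE(W)=\bE(Y\times W,T)\wedge\Lambda$ and $V_m=(\A^m)^r$. For $\sigma\subseteq\{1,\dots,r\}$, let $V_m^\sigma$ be the open set where $v_i\ne0$ for all $i\in\sigma$. Let $Z_m^\sigma$ be the linear subspace where $v_i=0$ for all $i\in\sigma$. The spectra $\cE(V_m^\sigma)$ form a cube, natural in $m$, with last vertex $\cE(U'_m)$.

Filter this vertex by the homotopy colimits of the cube over the subsets of size at most $p$. The $p$-th quotient is the sum, over $|\sigma|=p$, of the $p$-fold suspensions of the total fibers of the faces $\{\sigma'\subseteq\sigma\}$. By (P3), such a total fiber is the fiber of $\cE(V_m)\to\cE(V_m-Z_m^\sigma)$. Let $\kappa_i$ be the Koszul complex on the $m$ coordinates of $v_i$. By (P2) and (P4), multiplication by $\bigotimes_{i\in\sigma}\kappa_i$ identifies this fiber with $\cE(\Spec k)$. We obtain spectral sequences, natural in $m$,
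\[E^1_{p,q}=\bigoplus_{|\sigma|=p}\bE_q(Y,T;\Lambda)\ \Longrightarrow\ \bE_{p+q}(Y\times U'_m,T;\Lambda),\qquad0\le p\le r.\]

{\it Step 3.} Up to the usual signs, $d^1$ consists of the maps which enlarge the support from $Z_m^\sigma$ to $Z_m^{\sigma-\{i\}}$. Once its support is forgotten, $\kappa_i$ acts as $x_i^m$, by additivity. Thus $E^1$ is the Koszul complex of $M$ on the regular sequence $x_1^m,\dots,x_r^m$, and
\[E^2_{p,*}=\Tor_p^R(R/J_m,M).\]
The complex $\kappa_i$ for $V_{m+1}$ restricts to the one for $V_m$ tensored with $(t_i^{-1}\otimes\mathcal O\xrightarrow{0}\mathcal O)$. So the transition map is multiplication by $\prod_{i\in\sigma}x_i$ on the summand $\sigma$. On $E^2$ this is the map induced by $R/J_{m+1}\to R/J_m$.

By Step 1 and Theorem~\ref{AR}(i), the columns $p\ge2$ of $E^2$ are pro-zero. There are only finitely many columns, so the spectral sequence degenerates in the category of pro-modules. The two remaining columns give (ii).
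\end{proof}

\section{Equivariant K-theory of singular schemes: proof of Theorem~\ref{main.3}}\label{sec.K}

Throughout this section, $\Lambda$ is $H\Q$ or the mod-$N$ Moore spectrum. Since $\bK$ is sensitive to nilpotents, we must use derived fixed loci.

Call a derived $T$-scheme {\it admissible} if it is separated and is a finite union of $T$-stable open sets $\Spec A$, where $\pi_0A$ is a finitely generated $k$-algebra and each $\pi_jA$ is a finite $\pi_0A$-module. Every $T$-quasi-projective scheme is admissible. The usual process of killing cycles gives such an $A$ a simplicial resolution $P_\bullet$, with each $P_j$ a polynomial algebra on finitely many homogeneous variables.

Let $A^L$ be obtained from $P_\bullet$ by setting the variables of weight outside $L$ equal to zero. This computes the left adjoint to the inclusion of $L$-graded simplicial algebras into $\Gamma$-graded ones, in the $\infty$-categorical sense. It is therefore transitive in $L$, and it commutes with inverting homogeneous elements. By gluing we obtain, for admissible $Y$, an admissible derived $T_L$-scheme $Y^{hL}$ with a closed immersion into $Y$. Its underlying scheme is the usual fixed locus of $Q_L$. We use the Mayer--Vietoris property and the projective bundle formula for $\bK(-,T)$ on admissible derived schemes; see \cite{Kh22}.

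\begin{proposition}\label{K.concentration}
Let $Y$ be admissible. For each $n$, the restriction $\bK_n(Y,T;\Lambda)\to\bK_n(Y^{hL},T;\Lambda)$ is an $L$-equivalence.
\end{proposition}
\begin{proof}
By the Mayer--Vietoris property we may assume $Y=\Spec A$. For a localizing invariant $F$, let $\Phi F$ be the fiber of $F^T(A)\to F^T(A^L)$. Call $F$ {\it good} if each homotopy group of $\Phi F$ is annihilated by an element of $S(L,\Gamma)$, which may depend on the degree. If two terms of a fiber sequence of invariants are good, so is the third. We must show that $\bK\wedge\Lambda$ is good.

The category $\Perf([\Spec A/T])$ is generated by the twists of $A$ by characters. The mapping spectra between these twists are the homogeneous components of $A$, and in particular they are connective.

{\it Step 1: truncating invariants are good.} Recall that $F$ is truncating if $F(B)\simeq F(\pi_0B)$ for connective ring spectra $B$. Elmanto and Sosnilo \cite{ES22} extend this to categories generated by a set of objects with connective mapping spectra. Hence $F^T(A)\simeq F^T(\pi_0A)$. Now $\pi_0A^L$ is the quotient of $\pi_0A$ by finitely many homogeneous elements with weights outside $L$. Since $F^T$ does not distinguish a quotient from the derived quotient, Lemma~\ref{koszul} applies to each of these elements in turn.

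{\it Step 2: $\THH$ is good.} The spectrum $\THH^T(A)$ is the cyclic bar construction on the twists of $A$. So it is connective and commutes with geometric realizations in $A$. Thus $\Phi\THH$ is the realization of the corresponding fibers for the algebras $P_j$, whose homotopy groups vanish below degree $-1$. For each $j$, Lemma~\ref{koszul} gives an element of $S(L,\Gamma)$ annihilating these homotopy groups. Only finitely many $j$ contribute to a given homotopy group of the realization.

{\it Step 3: rational coefficients.} Consider the cyclic homology theories of the rationalized category, taken over $\Q$. By theorems of Goodwillie, both $HP$ and the fiber of $\bK\wedge H\Q\to HC^-$ are truncating: see \cite[section 3]{LT19}. The theory $HC=(\THH\wedge H\Q)_{hS^1}$ is good, by Step 2 and the homotopy orbit spectral sequence. The fiber sequence $\Sigma HC\to HC^-\to HP$ and Step 1 show that $HC^-$ is good, and hence so is $\bK\wedge H\Q$.

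{\it Step 4: finite coefficients.} The fiber of $\bK\to\TC$ is truncating, by the Dundas--Goodwillie--McCarthy theorem. So it suffices to show that $\TC/N$ is good. Put $\Psi=\Phi\THH$. This is a cyclotomic spectrum which is bounded below, and each element of $R$ acts on it by a cyclotomic endomorphism. Fix $n$. By Step 2, choose $s\in S(L,\Gamma)$ annihilating $\pi_j\Psi$ for all $j\le n+2$.

Let $\Psi'$ be the product of countably many copies of $\Psi$. As $\Psi$ is bounded below, this product is computed on underlying spectra, and $\TC$ preserves it. The telescope $\Psi'[1/s]$ has no homotopy in degrees $\le n+2$. The functor $\TC/N$ lowers connectivity by at most one, and it preserves filtered colimits of uniformly bounded below cyclotomic spectra \cite[section 2]{CMM21}. Therefore
\[\Big(\prod_{\mathbb N}\pi_n(\TC(\Psi)/N)\Big)[1/s]=\pi_n\big(\TC(\Psi'[1/s])/N\big)=0.\]
So every sequence of elements of $\pi_n(\TC(\Psi)/N)$ is annihilated by a single power of $s$. It follows that one power of $s$ annihilates the whole group.
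\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.3}]
Put $\cE(W)=\bK(X\times W,T)\wedge\Lambda$, a module over $\bK(\Spec k,T)$, and let $\cE=\cE(\Spec k)$. Quotients by elements of $R$ denote iterated cofibers. Let $\hat\cE=\holim_m\cE/(x_1^m,\dots,x_r^m)$ be the derived $I_T$-completion, in the sense of \cite[section 7.3]{SAG}.

{\it Step 1.} By Lemma~\ref{trivial} and Proposition~\ref{K.concentration}, the modules $\bK_n(X^{hL},T_L;\Lambda)$ form a contravariant system for each $n$. So $\pi_n\cE$ is toral, and it is rational or of finite exponent. Consider the Koszul spectral sequence
\[\Tor_p^R(R/J_m,\pi_q\cE)\Longrightarrow\pi_{p+q}(\cE/(x_1^m,\dots,x_r^m)),\qquad 0\le p\le r.\]
By Theorem~\ref{AR}, its terms with $p>0$ are pro-zero. Hence $\pi_n\hat\cE\cong\bK_n(X,T;\Lambda)^\wedge_{I_T}$.

{\it Step 2.} We claim that $\cE(W)/(x_1,\dots,x_r)$ is a retract of $\cE(W\times T)$, naturally in $W$. The argument is that of the fundamental theorem of Bass. Let $T$ act on $\mathbb P^1=\A^1_+\cup\A^1_-$ through $t_i$. There is a cofiber sequence
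\[\cE(W\times\mathbb P^1)\to\cE(W\times\A^1_+)\oplus\cE(W\times\A^1_-)\to\cE(W\times\mathbb G_m).\]
The bundles $\mathcal O$ and $\mathcal O(1)$ identify the first term with $\cE(W)^{\oplus2}$. With a suitable linearization and order of the charts, $\mathcal O(1)$ restricts to the characters $1$ and $t_i^{-1}$ on the two charts. The first map is therefore the endomorphism $\left(\begin{smallmatrix}1&1\\1&t_i^{-1}\end{smallmatrix}\right)$ of $\cE(W)^{\oplus2}$, followed by the two pull-backs from $W$.

The cofiber of this endomorphism is $\cE(W)/x_i$, and the pull-backs are split by the zero sections. So $\cE(W)/x_i$ is a natural retract of $\cE(W\times\mathbb G_m)$, as a module over $\bK(\Spec k,T)$. Repeating this for $i=1,\dots,r$ proves the claim.

{\it Step 3.} The K-theory of the bar construction is the cosimplicial spectrum $\cE(T^{\bullet+1})$, formed from the \v Cech nerve of $T\to\Spec k$. Each term is a module over $\bK(T,T)=\bK(\Spec k)$, where the $x_i$ vanish. So the terms and their homotopy limit are derived $I_T$-complete, and we obtain a map
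\[\hat\cE\to\holim_\Delta\cE(T^{\bullet+1}).\]
A map of complete modules is a weak-equivalence if it is one modulo $(x_1,\dots,x_r)$. By Step 2, the reduction of our map is a retract of
\[\cE(T)\to\holim_\Delta\cE(T^{\bullet+1}\times T).\]
The latter is a weak-equivalence, because the augmented simplicial scheme $T^{\bullet+1}\times T\to T$ has an equivariant extra degeneracy. Together with Step 1, this proves the theorem.
\end{proof}

\end{document}
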